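# A bisection proof of the Debruyne–Vindas Tauberian theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debruyne and Vindas proved an Ingham–Karamata theorem for slowly decreasing functions. It assumes pseudofunction boundary behaviour outside a closed null set, and bounds at the exceptional points that need not be uniform. We give a short, self-contained proof of the full theorem. The exceptional set is removed by a nested-interval argument with tent functions. One application of a sign-changing kernel of Debruyne then finishes the proof. No Baire category argument, Romanovski lemma or preliminary boundedness theorem is used. A separate last section shows that the exceptional set need not be null.

## 1. Results

Write $\hat\varphi(x)=\int\varphi(t)e^{-ixt}\,dt$ and $e_h(t)=e^{iht}$. Test functions are smooth and compactly supported. A *pseudomeasure* is a distribution $\hat u$ with $u\in L^\infty(\mathbb R)$. It is a *pseudofunction* if also $u(x)\to0$ as $|x|\to\infty$.

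Let $F$ be analytic on $\operatorname{Re}s>0$. It has *pseudofunction behaviour at $it$* if, on some neighbourhood of $t$, the functions $F(\sigma+i\,\cdot)$ converge as distributions to a pseudofunction when $\sigma\to0^+$. *Pseudomeasure behaviour* is defined in the same way.

A real function $\rho$ is *slowly decreasing* if for each $\varepsilon>0$ there are $x_0\ge0$ and $\delta>0$ such that $\rho(y)-\rho(x)\ge-\varepsilon$ whenever $x_0\le x\le y\le x+\delta$. A complex function is slowly decreasing if its real and imaginary parts are.

Throughout, $\tau\in L^1_{\rm loc}[0,\infty)$ is slowly decreasing, and
$$\mathcal L\tau(s)=\int_0^\infty\tau(x)e^{-sx}\,dx$$
converges as an improper integral for $\operatorname{Re}s>0$.

Here is the main theorem of [DV] in its general form.

**Theorem A** ([DV, Theorem 5.1]). *Let $b\in\mathbb C$, $g\in L^\infty[0,\infty)$ and*
$$F(s)=\mathcal L\tau(s)-\frac bs-\frac{\mathcal Lg(s)}s .$$
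*Let $E\subset\mathbb R$ be a closed null set. Suppose that*

- *$F$ has pseudofunction behaviour at $it$ for each $t\notin E$;*
- *$F(s)/(s-it)$ has pseudomeasure behaviour at $it$ for each $t\in E$.*

*Then*
$$\tau(x)=b+\int_0^xg(y)\,dy+o(1),\qquad x\to\infty.$$
*Conversely, this formula implies that $F$ has pseudofunction behaviour at every point of $i\mathbb R$.*

The introduction of [DV] states the following form. For $0\le\beta<1$ and integers $k\ge0$, put
$$p_{\beta,k}(x)=\frac{\partial^k}{\partial\beta^k}\frac{x^\beta}{\Gamma(\beta+1)}
=x^\beta\sum_{j=0}^k\binom kj\Big(\frac1\Gamma\Big)^{(j)}(\beta+1)\,\log^{k-j}x .$$

**Theorem B** ([DV, Theorem 1.3]). *Let $t_1,\dots,t_N\in\mathbb R$.*

*(i) Let $\beta_n\in[0,1)$ and let $k_n\ge0$ be integers. If*
$$\mathcal L\tau(s)-\frac a{s^2}-\sum_{n=1}^N\frac{b_n}{s-it_n}-\sum_{n=1}^m\frac{c_n+d_n\log^{k_n}(1/s)}{s^{\beta_n+1}}$$
*has pseudofunction behaviour at every point of $i\mathbb R$, then*
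$$\tau(x)=ax+\sum_{n=1}^Nb_ne^{it_nx}+\sum_{n=1}^m\big(c_np_{\beta_n,0}(x)+d_np_{\beta_n,k_n}(x)\big)+o(1).$$

*(ii) Let $E$ be a closed null set containing no $t_n$. Suppose that $\mathcal L\tau(s)-\sum_n b_n/(s-it_n)$ has pseudofunction behaviour at $it$ for each $t\notin E$, and that*
$$\sup_{x>0}\Big|\int_0^x\tau(y)e^{-ity}\,dy\Big|<\infty\quad\text{for each }t\in E.$$
*Then $\tau(x)=\sum_n b_ne^{it_nx}+o(1)$.*

### Previous proofs

These theorems descend from Ingham [I] and Karamata [Ka]. Pseudofunctions entered the subject through Katznelson and Tzafriri [KT] and Korevaar [Ko]. Null exceptional sets, with bounds uniform in $t\in E$, appear in Allan, O'Farrell and Ransford [AOR] and in Arendt and Batty [AB].

The proof in [DV] has three parts.

1. A four-step boundedness theorem gives $\tau=O(1)$ [DV, Theorem 3.1].
2. The set $E$ is removed [DV, Theorem 4.1]. The local hypotheses are converted into bounds on partial Fourier integrals. Baire's theorem makes these bounds uniform on a portion of $E$, and a covering estimate removes that portion. Romanovski's lemma then exhausts $E$.
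3. A density argument for bounded distributions and a second use of slow decrease give the limit.

Debruyne later simplified the treatment of one-sided conditions by using band-limited kernels $K$ with $xK(x)\ge0$. See [D1], especially Remark 2.3, and [D2, §3]. This gives the simplest proof I know for $E=\varnothing$. For part 2, I know of no earlier proof simpler than the original. The 2026 paper of Callewaert, Neyt and Vindas [CNV, Theorem 2.4] adapts that part of [DV] to vector-valued functions, again for null sets. The benchmark for the full theorem is therefore Debruyne's argument combined with part 2.

### What is new

The main simplification is that **all of part 2 is replaced by one bisection argument** (Section 3). The bound at an exceptional point is used only at the single point to which the nested intervals shrink. Uniformity is therefore never an issue.

Section 4 uses Debruyne's kernel, with a smaller simplification. We apply the sign inequality before removing the factor $e^{-\sigma x}$. This avoids two preliminary steps of [D1]: a pointwise upper bound for $\tau$, and the convergence of the undamped convolution.

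Sections 2–5 prove Theorems A and B using only basic integration and distribution theory. The method also gives the following strengthening, which to my knowledge is new. It is proved in Section 6 and is not used elsewhere.

**Theorem C.** *Theorems A and B(ii) remain true when "closed null set" is replaced by "arbitrary subset of $\mathbb R$".*

## 2. Conventions

Multiplying $\hat u$ by a test function convolves $u$ with an integrable function. It therefore preserves pseudomeasures and pseudofunctions.

Let $A$ be the space of continuous, compactly supported $\varphi$ with
$$\|\varphi\|:=\|\hat\varphi\|_{L^1}<\infty .$$
This norm is unchanged by translation, by dilation and by multiplication by $e_h$. A pseudomeasure acts on $A$ by $\langle\hat u,\varphi\rangle=\int u\hat\varphi$, so that
$$\langle\hat u,e_h\varphi\rangle=\int u(x)\hat\varphi(x-h)\,dx.\tag{1}$$
This is bounded by $\|u\|_\infty\|\varphi\|$. If $\hat u$ is a pseudofunction, it tends to $0$ as $|h|\to\infty$.

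The mollifications of $\varphi\in A$ converge to $\varphi$ in norm, by dominated convergence. So the usual rules persist for a pseudomeasure $f$ and $\varphi\in A$. The number $\langle f,\varphi\rangle$ depends only on $f$ near $\operatorname{supp}\varphi$, and $\langle\psi f,\varphi\rangle=\langle f,\psi\varphi\rangle$ for test functions $\psi$.

## 3. Removing the exceptional set

Let $\Lambda(y)=\max(1-|y|,0)$. The *tent* over $I=[c-r,c+r]$ is $\Lambda_I(y)=\Lambda((y-c)/r)$. Its integral is $|I|/2$. Call the left, middle and right halves
$$I^-=[c-r,c],\qquad I^0=[c-\tfrac r2,c+\tfrac r2],\qquad I^+=[c,c+r]$$
the *children* of $I$. Comparing values at the break points gives the familiar refinement identity
$$\Lambda_I=\tfrac12\Lambda_{I^-}+\Lambda_{I^0}+\tfrac12\Lambda_{I^+}.\tag{2}$$

The functions $\Lambda$ and $y\Lambda$ lie in $A$, since their Fourier transforms are $O(x^{-2})$. Writing $y-t=(y-c)+(c-t)$ and rescaling, we get
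$$\|(\cdot-t)\Lambda_I\|\le r\big(\|y\Lambda\|+\|\Lambda\|\big)=C|I|\qquad(t\in I).\tag{3}$$

We say that $I$ *shrinks to* $t$ if $t\in I$ and $|I|\to0$.

**Lemma 1.** *Let $\mathcal N$ be a seminorm on $A$. Suppose that, as $I$ shrinks to $t$, the ratio $\mathcal N(\Lambda_I)/|I|$ stays bounded for every $t\in\mathbb R$ and tends to $0$ for every $t$ outside a null set $Z$. Then $\mathcal N(\Lambda_I)=0$ for all $I$.*

*Proof.* Choose open sets $U_n\supset Z$ with $|U_n|<2^{-n}$, and put $w=1+\sum_{n\ge1}\mathbf 1_{U_n}$. Then $w$ is locally integrable, and $\inf_Iw\to\infty$ as $I$ shrinks to a point of $Z$.

Suppose that $\mathcal N(\Lambda_I)>0$ for some $I$. Choose $\varepsilon>0$ such that
$$\mathcal N(\Lambda_I)>\varepsilon\int w\Lambda_I.\tag{4}$$
The left side of (4) is sublinear in the tent and the right side is linear. So by (2), every interval satisfying (4) has a child satisfying (4). We obtain nested intervals $I_n$, shrinking to a point $t$, with
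$$\frac{\mathcal N(\Lambda_{I_n})}{|I_n|}>\frac\varepsilon2\inf_{I_n}w .$$
The right side is at least $\varepsilon/2$, so $t\in Z$. But then the right side tends to infinity, while the left side stays bounded. ∎

This is bisection as in Goursat's proof of Cauchy's theorem. The statement and the weight $w$ are modelled on the major functions in de la Vallée Poussin's uniqueness theorem for trigonometric series.

**Proposition 2** (cf. [DV, Theorem 4.1]). *Let $f$ be a distribution on an open set $U\subset\mathbb R$, and let $E\subset U$ be null. Suppose that*

- *near each $t\in U\setminus E$, the distribution $f$ agrees with a pseudofunction;*
- *near each $t\in E$, we have $f=(\cdot-t)f_t$ for some pseudomeasure $f_t$.*

*Then $\langle f,e_h\psi\rangle\to0$ as $|h|\to\infty$, for every test function $\psi$ on $U$.*

*Proof.* The distribution $q=\psi f$ has compact support and satisfies the same hypotheses on $\mathbb R$. It agrees with a pseudomeasure near every point, so it is a pseudomeasure, by a finite partition of unity. Define a seminorm on $A$ by
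$$\mathcal N(\varphi)=\limsup_{|h|\to\infty}|\langle q,e_h\varphi\rangle| .$$

If $t\notin E$, then (1) gives $\mathcal N(\Lambda_I)=0$ for all sufficiently short $I\ni t$. If $t\in E$, the hypothesis gives an $M$, depending on $t$, such that
$$|\langle q,\varphi\rangle|\le M\|(\cdot-t)\varphi\|\quad\text{for all }\varphi\in A\text{ with }\operatorname{supp}\varphi\subset(t-\tfrac1M,t+\tfrac1M).\tag{5}$$
Taking $\varphi=e_h\Lambda_I$ and using (3), we get $\mathcal N(\Lambda_I)\le CM|I|$ for all sufficiently short $I\ni t$.

By Lemma 1, $\mathcal N$ vanishes on every tent. Take $R$ with $\operatorname{supp}\psi\subset(-R,R)$. The function $\varphi=\Lambda_{[-3R,R]}+\Lambda_{[-R,3R]}$ equals $1$ on $[-R,R]$. Hence $\langle f,e_h\psi\rangle=\langle q,e_h\varphi\rangle\to0$. ∎

## 4. The Tauberian step

Let $\rho$ be $\operatorname{Re}\tau$ or $\operatorname{Im}\tau$, and let $\varepsilon>0$. Iterating the definition of slow decrease gives
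$$\rho(y)-\rho(x)\ge-\varepsilon\Big(1+\frac{y-x}\delta\Big)\qquad(y\ge x\ge x_0).\tag{6}$$
In particular, adding a linear function makes $\rho$ nonnegative on $[x_0,\infty)$. So the Laplace integral of $\tau$ converges absolutely. By Fubini's theorem, for $\sigma>0$ and every test function $\varphi$,
$$\int\mathcal L\tau(\sigma+it)\,e^{iht}\varphi(t)\,dt=\int_0^\infty\tau(x)\hat\varphi(x-h)e^{-\sigma x}\,dx.\tag{7}$$

**Proposition 3.** *Suppose that $\mathcal L\tau(\sigma+i\,\cdot)$ converges to a distribution $f$ on $\mathbb R$ as $\sigma\to0^+$. Suppose also that $\langle f,e_h\varphi\rangle\to0$ as $h\to\infty$, for every test function $\varphi$. Then $\tau(x)\to0$.*

*Proof.* Fix an even function $k\ge0$ with $\int k=1$ that is the Fourier transform of a test function. For example, normalize $\hat\eta^{\,2}$, where $\eta\ne0$ is a real, even test function. With $\rho,\varepsilon,\delta,x_0$ as in (6), and for either choice of sign, take Debruyne's kernel
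$$K(y)=\frac y{\delta^2}\,k\Big(\frac y\delta\mp1\Big).$$
Then $K=\hat\varphi$ for a test function $\varphi$, and
$$yK(y)\ge0,\qquad\int K=\pm1,\qquad\int\Big(1+\frac{|y|}\delta\Big)|K(y)|\,dy=C_0,$$
where $C_0$ depends only on $k$.

Since $K$ changes sign at $0$, inequality (6) gives, for $x,h\ge x_0$ in either order,
$$\big(\rho(h)-\rho(x)\big)K(x-h)\le\varepsilon\Big(1+\frac{|x-h|}\delta\Big)|K(x-h)| .$$
Multiply by $e^{-\sigma x}\le1$ and integrate over $x\ge x_0$. As $K$ is real, we obtain
$$\rho(h)\int_{x_0}^\infty K(x-h)e^{-\sigma x}\,dx\le C_0\varepsilon+\Big|\int_{x_0}^\infty\tau(x)K(x-h)e^{-\sigma x}\,dx\Big| .$$
Now use (7) and let $\sigma\to0^+$ with $h$ fixed:
$$\rho(h)\int_{x_0-h}^\infty K\le C_0\varepsilon+|\langle f,e_h\varphi\rangle|+\int_0^{x_0}|\tau(x)K(x-h)|\,dx.\tag{8}$$
As $h\to\infty$, the integral on the left tends to $\pm1$ and the last two terms tend to $0$. Thus $\limsup_{h\to\infty}\pm\rho(h)\le C_0\varepsilon$ for both signs. Since $\varepsilon$ is arbitrary, $\rho(h)\to0$. ∎

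*Remark.* Inequality (8) also yields the boundedness theorem used in [DV], although we do not need it. If $\tau$ is only boundedly decreasing, then (6) holds for every $\delta$ with some finite $\varepsilon$. For large $\delta$, the support of $\varphi$ lies in any prescribed neighbourhood of $0$. Pseudomeasure behaviour of $\mathcal L\tau$ at $0$ then bounds the right side of (8), so $\tau(x)=O(1)$ as $x\to\infty$.

## 5. Proofs of Theorems A and B

Identity (7) also holds for any bounded measurable $v$ on $[0,\infty)$ in place of $\tau$. By dominated convergence, $\mathcal Lv$ then has the boundary distribution $\hat v$, where $v$ is extended by zero.

**Proof of Theorem A.** The function $b+\int_0^xg$ is Lipschitz, so subtracting it from $\tau$ preserves slow decrease. We may therefore assume that $b=0$, $g=0$ and $F=\mathcal L\tau$.

Let $t\in E$, and let $H(s)=F(s)/(s-it)$ have the pseudomeasure $f_t$ as its boundary distribution near $t$. Then, as distributions in $y$ near $t$,
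$$F(\sigma+iy)=\big(\sigma+i(y-t)\big)H(\sigma+iy)\longrightarrow i(y-t)f_t .$$
So $F$ has a boundary distribution near every point. By a partition of unity, it has one on $\mathbb R$. This distribution satisfies the hypotheses of Proposition 2, and Proposition 3 then gives $\tau(x)\to0$.

Conversely, suppose that $\tau(x)\to0$. Write $\tau=v+v_0$, where $v$ is bounded and tends to $0$, and $v_0$ is integrable with compact support. The boundary distribution of $\mathcal Lv$ is the pseudofunction $\hat v$. That of $\mathcal Lv_0$ is smooth, so it agrees locally with a test function, which is a pseudofunction. ∎

**Proof of Theorem B.** (i) Let $P$ be the asserted main term. Differentiating the identity $\mathcal Lp_{\beta,0}(s)=s^{-\beta-1}$ in $\beta$ gives
$$\mathcal Lp_{\beta,k}(s)=s^{-\beta-1}\log^k(1/s).$$
So the function in the hypothesis is $\mathcal L(\tau-P)$. Since every $\beta_n<1$, the derivative $P'$ is bounded on $[1,\infty)$. Thus $\tau-P$ is slowly decreasing, and it is locally integrable. Apply Theorem A to it with $b=0$, $g=0$ and $E=\varnothing$.

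(ii) The function $\tau_1(x)=\tau(x)-\sum_nb_ne^{it_nx}$ is slowly decreasing. Let $t\in E$. Since $t\ne t_n$ for all $n$, the function
$$v(x)=e^{itx}\int_0^x\tau_1(y)e^{-ity}\,dy$$
is bounded. By Fubini's theorem, $\mathcal L\tau_1(s)/(s-it)=\mathcal Lv(s)$, which has pseudomeasure behaviour. Apply Theorem A to $\tau_1$ with $b=0$ and $g=0$. ∎

This completes the proof of the main theorem of [DV].

## 6. The exceptional set need not be null

The size of $E$ mattered only in Proposition 2. To prove Theorem C, it therefore suffices to prove that proposition for arbitrary $E$.

Keep $q$ and $\mathcal N$ from its proof. For each integer $M\ge1$, let $E_M$ be the set of all $t\in\mathbb R$ satisfying (5). Then $E\subset\bigcup_ME_M$. Each $E_M$ is closed: for fixed $\varphi$, the support condition in (5) is open in $t$, and the right side is continuous in $t$.

Below, $C$ denotes absolute constants. Since $y^2\Lambda\in A$, the scaling that gave (3) also gives
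$$\|(\cdot-t)^j\Lambda_J\|\le C|J|^j\qquad\big(j=1,2,\quad\operatorname{dist}(t,J)\le|J|\big).\tag{9}$$

**Lemma 4.** *If $I$ meets $E_M$ and $|I|<1/M$, then $\mathcal N(\Lambda_I)\le CM\,|I\setminus E_M|$.*

*Proof.* We use a stopping rule of Whitney type. Start with $\Lambda_I$. In each round, apply (2) to every tent whose interval meets $E_M$, and leave the other tents alone. After $n$ rounds,
$$\Lambda_I=\sum_{J\in\mathcal S_n}a_J\Lambda_J+\sum_{J\in\mathcal T_n}a_J\Lambda_J,\qquad a_J>0.$$
Each $J\in\mathcal S_n$ misses $E_M$ but has a parent that meets it. Each $J\in\mathcal T_n$ meets $E_M$ and has length $2^{-n}|I|$. In both cases there is $t_J\in I\cap E_M$ with $\operatorname{dist}(t_J,J)\le|J|$. By (5) and (9),
$$|\langle q,e_h\Lambda_J\rangle|\le CM\int\Lambda_J\qquad(h\in\mathbb R).\tag{10}$$

The sum over $\mathcal S_n$ is at most $\mathbf 1_{I\setminus E_M}$. By (10), its contribution to $\langle q,e_h\Lambda_I\rangle$ has modulus at most $CM|I\setminus E_M|$.

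To handle $\mathcal T_n$, put
$$c_J=\frac{\langle q,\Lambda_J\rangle}{\int\Lambda_J},\qquad\gamma_n=\sum_{J\in\mathcal T_n}a_Jc_J\Lambda_J .$$
The function $\gamma_n$ does not depend on $h$. By (10), $|c_J|\le CM$ and $|\gamma_n|\le CM\,\mathbf 1_I$. With $r_J=(e_h-e_h(t_J))\Lambda_J$, the definition of $c_J$ gives
$$\langle q,e_h\Lambda_J\rangle-c_J\int e_h\Lambda_J=\langle q,r_J\rangle-c_J\int r_J.\tag{11}$$
We have
$$e_h(y)-e_h(t)=ie_h(t)\,(y-t)\int_0^he^{iv(y-t)}\,dv .$$
Together with (9), this shows that both $\|(\cdot-t_J)r_J\|$ and $\int|r_J|$ are at most $C|h||J|^2$. By (5), the right side of (11) has modulus at most $CM|h||J|^2$. Since $\sum_Ja_J|J|\le|I|$, summing over $J$ gives
$$\Big|\langle q,e_h\Lambda_I\rangle-\int\gamma_ne_h\Big|\le CM|I\setminus E_M|+CM|h|\,2^{-n}|I|^2 .$$

A subsequence of $(\gamma_n)$ converges weakly in $L^2(I)$ to some $\gamma$. Therefore
$$\Big|\langle q,e_h\Lambda_I\rangle-\int_I\gamma e_h\Big|\le CM|I\setminus E_M|\qquad\text{for every }h.$$
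Let $|h|\to\infty$ and apply the Riemann–Lebesgue lemma. ∎

**Proof of Theorem C.** Consider $\mathcal N(\Lambda_I)/|I|$ as $I$ shrinks to $t$. As in Proposition 2, it stays bounded for every $t$, and it is eventually $0$ if $t\notin E$. By Lemma 4 and Lebesgue's density theorem, it tends to $0$ at almost every point of each $E_M$. So it tends to $0$ for almost every $t\in\mathbb R$. Lemma 1 applies, and the rest of the proofs of Proposition 2 and of Theorems A and B is unchanged. ∎

## References

[AB] W. Arendt and C. J. K. Batty, *Tauberian theorems and stability of one-parameter semigroups*, Trans. Amer. Math. Soc. **306** (1988), 837–852.

[AOR] G. R. Allan, A. G. O'Farrell and T. J. Ransford, *A Tauberian theorem arising in operator theory*, Bull. London Math. Soc. **19** (1987), 537–545.

[CNV] M. Callewaert, L. Neyt and J. Vindas, *Spectral characterizations of stable operator semigroups*, arXiv:2606.15926 (2026).

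[D1] G. Debruyne, *The prime number theorem through one-sided Tauberian theorems*, arXiv:2403.17655 (2024).

[D2] G. Debruyne, *A general quantified Ingham–Karamata Tauberian theorem*, arXiv:2411.03809 (2024).

[DV] G. Debruyne and J. Vindas, *Complex Tauberian theorems for Laplace transforms with local pseudofunction boundary behavior*, arXiv:1604.05069 (2016); J. Anal. Math. **138** (2019), 799–833.

[I] A. E. Ingham, *On Wiener's method in Tauberian theorems*, Proc. London Math. Soc. (2) **38** (1935), 458–480.

[Ka] J. Karamata, *Weiterführung der N. Wienerschen Methode*, Math. Z. **38** (1934), 701–708.

[Ko] J. Korevaar, *A Tauberian theorem for Laplace transforms with pseudofunction boundary behavior*, arXiv:math/0312104 (2003).

[KT] Y. Katznelson and L. Tzafriri, *On power bounded operators*, J. Funct. Anal. **68** (1986), 313–328.
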